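\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kev}{\mathcal{K}^{\mathrm{ev}}}
\newcommand{\Uh}{\widehat{\mathcal{U}}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\SLt}{\widetilde{SL}}
\newcommand{\diag}{\operatorname{diag}}

\title[Algebraic Steenrod operations with Bocksteins]{Algebraic Steenrod operations with Bocksteins and the invariants of all groups containing the unipotent triangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
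Pengelley and Williams identified the dual of an algebra of even lower-indexed Steenrod operations, at an odd prime $p$, with the polynomial invariants of the matrices of determinant $\pm1$. We extend their theorem, with its admissible basis and Steenrod action, to every subgroup of $GL_n(\F)$ containing the unipotent upper triangular group, and to all of May's operations, including Bocksteins, on classes of either parity. This answers their question about the Nishida action on triangular invariants. Up to conjugacy no other subgroups can occur, and we classify the resulting bialgebras. With Bocksteins the dual is usually a proper subalgebra of the invariants. We determine exactly when it is the whole ring, and show that admissible monomials with negative indices account for the difference.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p$ be an odd prime and put $h=(p-1)/2$. The reduced powers of Steenrod \cite{SE} and the homology operations of Dyer and Lashof \cite{DL} are both extracted from a sequence of operations $D_i$, $i\ge0$. May \cite{May} derived universal relations among all the $D_i$, including the many that vanish on spaces. Pengelley and Williams \cite{PW} studied the algebra that these relations define on the even operations $e_i=D_{2i}$, acting in even degrees. They found a basis of admissible monomials \cite[Theorem 1.13]{PW}. They also proved that in length $n\ge2$ the dual is, as an algebra over the Steenrod algebra $\A$, the ring of polynomial invariants of the group $\SLt_n$ of matrices of determinant $\pm1$ \cite[Theorem 1.20]{PW}. They left open whether the corresponding isomorphism for the upper triangular group respects the action of $\A$. They also proposed to relate other quotient bialgebras to other subgroups of $GL_n=GL_n(\F)$ containing the unipotent upper triangular group $\Th_n$.

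We answer their question affirmatively and carry out the proposal for every such subgroup, without restricting to even operations or even degrees. The main result is Theorem \ref{main}. It gives in particular a basis for the whole algebra defined by May's relations (Theorem \ref{may}), and Theorem \ref{sharp} shows that its range of groups cannot be enlarged.

Several cases have been treated before. The dual of the Dyer--Lashof algebra, which corresponds to $GL_n$, was computed by Madsen \cite{Mad} for $p=2$ and by May \cite[I.3]{CLM} for $p$ odd, and we borrow their use of a triangular pairing. Kechagias \cite{K94,K04} treated triangular and parabolic subgroups; see also Kuhn \cite{Kuhn}. The algebra $A_n$ below is due to M\`ui \cite{M75}. It is the image of the cohomology of a Sylow subgroup of the symmetric group on $p^n$ letters. M\`ui \cite{M86} also found the image for the alternating group, which corresponds to the subgroup $\det^h=1$. The full rings of invariants of parabolic subgroups, and of their subgroups with diagonal blocks of determinant one, are known from Minh and T\`ung \cite{MT} and Wan and Wang \cite{WW}. What we add is the presentation and admissible basis on the side of operations for all subgroups containing $\Th_n$, the comparison with the Nishida action of \cite{PW}, and the converse and classification theorems. Our use of generating series follows \cite{BM,BJ,PW}.

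We begin with the operations before any relations are imposed. All duals are graded duals, and products and tensor products obey the Koszul sign rule.

\begin{definition}
Let $\D$ be the free associative $\F$--algebra on the $D_i$, $i\geq0$. For a word $I=(i_1,\dots,i_n)$, the monomial $D_I=D_{i_1}\cdots D_{i_n}$ has \emph{length} $n$ and \emph{degree} $\sum p^{k-1}i_k$. Its \emph{exterior degree} is the number of odd letters in $I$. Write $\D_n$ for the part of length $n$.

A \emph{pair} $a=(x,t)$ consists of an odd and an even element of a graded commutative algebra. Put
\[
w_{2j+\epsilon}(a)=x^\epsilon t^j\quad(\epsilon=0,1),\qquad D(a)=\sum_{i\ge0}w_i(a)D_i .
\]
The formula $\Delta D(a)=D(a)\otimes D(a)$ makes $\D$ a bialgebra and each $\D_n$ a coalgebra. The part of exterior degree zero, regarded as a quotient, is the free bialgebra $\Uh$ of \cite{PW}.
\end{definition}

On the side of invariants, let
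\[
S_n=\F[t_1,\dots,t_n],\qquad H_n=H^*(B(\Z/p)^n;\F)=\Lambda(x_1,\dots,x_n)\otimes S_n,
\]
where $\beta x_k=t_k$, and write $a_k=(x_k,t_k)$. A matrix $g$ acts by $gt_j=\sum_i g_{ij}t_i$ and $gx_j=\sum_i g_{ij}x_i$.

\begin{definition}
For pairs $a=(x,t)$ and $a'=(y,u)$ put
\[
[a,a']=\bigl(u^{h-1}(ux-yt),\ t^p-u^{p-1}t\bigr).
\]
Let $\phi\colon H_{n-1}\to H_n$ be the ring homomorphism with $a_k\mapsto[a_{k+1},a_1]$. Set
\[
(U_k,V_k)=\phi^{k-1}(a_1),\qquad W_I=w_{i_1}(U_1,V_1)\cdots w_{i_n}(U_n,V_n),
\]
and let $A_n\subseteq H_n$ be the subalgebra generated by the $U_k$ and $V_k$ with $k\le n$. Finally put
\[
E_n=E_n(a_1,\dots,a_n)=D(U_1,V_1)\cdots D(U_n,V_n)=\sum_I\pm W_ID_I .
\]
Applying a functional $\lambda$ to the monomials $D_I$ in this series gives an element $\omega(\lambda)=\lambda(E_n)$. This defines $\omega\colon\D_n^*\to A_n$.
\end{definition}

Next we extend the Nishida action of \cite{PW} to the odd operations.

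\begin{definition}
Put $\eta(\xi)=(-1)^{|\xi|}\xi$ for $\xi\in\D$. Define operators $\xi\mapsto D_i*\xi$ on $\D$, of parity $i$, by induction on length:
\begin{equation}\label{nishida}
D(a')*1=1,\qquad D(a')*\bigl(D(a)\,\xi\bigr)=D([a,a'])\;\eta^h\bigl(D([a',a])*\xi\bigr).
\end{equation}
They act on $\D_n^*$ by $(D_i\lambda)(\xi)=(-1)^{i|\xi|}\lambda(D_i*\xi)$. If $f\in\D_n^*$ has exterior degree $\delta$ and degree $2m+\delta$, we define $P^jf$ and $\beta P^jf$ by the conversion formula
\begin{equation}\label{convert}
\sum_i w_i(y,u)\,D_if=\sum_j(-1)^{m+j}u^{h(2m+\delta-2j)}\bigl(P^jf-u^{-1}y\,\beta P^jf\bigr).
\end{equation}
\end{definition}

Setting $x=y=0$ in \eqref{nishida}, we see by induction that on $\Uh$ only the operators $d_i=D_{2i(p-1)}$ contribute, and we recover the defining formula of \cite{PW}. For $\delta=0$, formula \eqref{convert} gives the conversion $P^jf=(-1)^{m-j}d_{m-j}f$ used there.

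\begin{theorem}[proved in Section \ref{sec-a}]\label{equivariant}
The map $\omega\colon\D_n^*\to A_n$ is an isomorphism of algebras over $\A$. It restricts to an isomorphism $\Uh_n^*\cong S_n^{\Th_n}$ of algebras over $\A$.
\end{theorem}

The duals of the quotients $\widetilde{\mathcal U}_n$ and $\mathcal U_n$ of \cite{PW} go to $\F[V_1^2,\dots,V_n^2]$ and $\F[V_1^{p-1},\dots,V_n^{p-1}]$. These are the two rings of triangular invariants considered there, so both triangular isomorphisms of \cite{PW} respect the Steenrod action.

We now impose relations. The basic one is the \emph{rotation relation}
\begin{equation}\label{rotation}
D(a)\,D([a',a])\sim D(a')\,D(-[a,a']).
\end{equation}
It stands for one relation in $\D_2$ for each monomial in $x,t,y,u$. Its even part differs from the relation of \cite{PW} by the minus sign. Let $s_k\in SL_n$ send $a_k$ to $a_{k+1}$ and $a_{k+1}$ to $-a_k$, and fix the other pairs. Let $C_n$ be the group of diagonal matrices. For a word $I\in\Z^n$, let $\epsilon_k\in\{0,1\}$ be the parity of $i_k$, and define the \emph{weight} $b=b(I)$ by
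\[
b_k=\lceil i_k/2\rceil+h(\epsilon_{k+1}+\dots+\epsilon_n).
\]
Words correspond bijectively to elements $(\epsilon,b)$ of $\{0,1\}^n\times\Z^n$. For $\tau=\diag(\tau_1,\dots,\tau_n)$ write $\tau^b=\prod\tau_k^{b_k}$.

\begin{definition}\label{defK}
Let $\Th_n\le G\le GL_n$ and let $\chi\colon G\to\F^\times$ be a character. Define $\K(G,\chi)$ as the quotient of $\D_n$ by the following relations:
\begin{enumerate}
\item the rotation relation in places $k,k+1$, for every $k$ with $s_k\in G$;
\item $D_I\sim0$, whenever $\tau^{b(I)}\ne\chi(\tau)$ for some $\tau\in G\cap C_n$.
\end{enumerate}
A word $I\in\Z^n$ is \emph{admissible} for $(G,\chi)$ if $b_k\le b_{k+1}$ whenever $s_k\in G$, and $\tau^{b}=\chi(\tau)$ for all $\tau\in G\cap C_n$. We omit $\chi$ when it is trivial, and write $\Kev(G)$ for the part of $\K(G)$ of exterior degree zero.
\end{definition}

For a subspace $M\subseteq H_n$, let $M^{G,\chi}$ be the set of $f\in M$ with $gf=\chi(g)f$ for all $g\in G$. Let $Q_{n,s}$ be the Dickson invariant of degree $2(p^n-p^s)$. Let $L_n$ be the determinant of $(t_j^{p^s})_{0\le s<n,\,1\le j\le n}$, and let $M_{n,s}$ be obtained from it by replacing row $s$ with $(x_1,\dots,x_n)$. We write $I\ge0$ if all letters of $I$ are nonnegative.

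\begin{theorem}[proved in Section \ref{sec-b}]\label{main}
Let $\Th_n\le G\le GL_n$ and let $\chi\colon G\to\F^\times$ be a character.

{\rm(a)} The map $\omega$ restricts to an isomorphism of $\A$--modules $\K(G,\chi)^*\cong A_n^{G,\chi}$.

{\rm(b)} The spaces $\K(G)$ and $\Kev(G)$ are quotient coalgebras of $\D_n$ and $\Uh_n$. They inherit the Nishida action, and as algebras over $\A$,
\[
\K(G)^*\cong A_n^G,\qquad \Kev(G)^*\cong\F[t_1,\dots,t_n]^G .
\]

{\rm(c)} The monomials $D_I$ with $I\ge0$ admissible form a basis of $\K(G,\chi)$.

{\rm(d)} The algebra $\K(SL_n)^*$ is isomorphic to
\[
\Lambda\bigl(M_{n,0},\,M_{n,1}L_n^{h-1},\dots,M_{n,n-1}L_n^{h-1}\bigr)\otimes\F[L_n,Q_{n,1},\dots,Q_{n,n-1}].
\]
\end{theorem}

All these isomorphisms are restrictions of $\omega$, so imposing further relations is always dual to an inclusion of invariants. Thus Theorems 1.19--1.21 of \cite{PW} are special cases, once the relations are matched as follows.

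May's relations express a symmetry of the twice iterated total operation $P\alpha=D(a_1)\alpha$; see \cite[Chapters VII and VIII]{SE} and \cite[proof of Theorem 4.7]{May}. The operation $P$ is multiplicative up to the sign $(-1)^{h|\alpha||\alpha'|}$. It sends $t_2$ to $V_2$ and $x_2$ to $cU_2$, where $c=\pm h!$. On a class of degree $q$, its second iterate is therefore $D(a_1)D(c_qU_2,V_2)$, where $c_q=(-1)^{h(q+1)}c$. Let $\sigma_k$ interchange $a_k$ and $a_{k+1}$. Then \emph{May's relations} on a class of degree $q$ are the coefficients of
\begin{equation}\label{mayrel}
D(a_1)D(c_qU_2,V_2)\sim(-1)^{hq}\,\sigma_1\bigl(D(a_1)D(c_qU_2,V_2)\bigr).
\end{equation}
We shall use only that $c_q$ is nonzero and depends on the parity of $q$ alone. Let $\mathcal M_n^q$ be the space of composites of length $n$ on a class of degree $q$, modulo these relations. That is, we divide $\D_n$ by \eqref{mayrel} in each two adjacent places $k,k+1$, with $q$ replaced by $q+i_{k+2}+\dots+i_n$.

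\begin{theorem}[proved in Section \ref{sec-b}]\label{may}
Let $n\ge2$. A rescaling of the monomials, trivial on $\Uh_n$, identifies $\mathcal M_n^q$ with $\K(\SLt_n,\det^{hq})$. A basis of $\mathcal M_n^q$ is given by the $D_I$ with $I\geq0$ such that
\begin{enumerate}
\item $\lceil i_{k+1}/2\rceil-\lceil i_k/2\rceil-h\epsilon_{k+1}$ is a nonnegative multiple of $p-1$ for $1\le k<n$, and
\item $\lceil i_n/2\rceil\equiv hq\pmod 2$.
\end{enumerate}
\end{theorem}

When $q$ and all the letters are even, this is the basis of \cite[Theorem 1.13(a)]{PW}.

One would like to replace $A_n^G$ in Theorem \ref{main} by the whole ring $H_n^G$, and to allow any subgroup $G$. The next two theorems say how far this is possible. The whole ring is reached if some negative indices are admitted. Inverting $L_n$ to accommodate such indices goes back to Singer \cite{Si}. Here $L_n=V_1\cdots V_n$, so $W_I\in H_n[L_n^{-1}]$ is defined for all $I\in\Z^n$. Call $I$ \emph{regular} if
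\[
b_k\ge\max(\epsilon_k,\dots,\epsilon_n)\qquad\text{for all }k.
\]
Every word $I\ge0$ is regular.

\begin{theorem}[proved in Section \ref{sec-c}]\label{regular}
The $W_I$ with $I$ regular form a basis of $H_n^{\Th_n}$. Extend the notation $D_I$ to the dual basis, up to sign. For every $(G,\chi)$ as above, the $D_I$ with $I$ regular and admissible form a basis of $(H_n^{G,\chi})^*$. Those having a negative letter form a basis of the kernel of the restriction map $(H_n^{G,\chi})^*\to\K(G,\chi)$.
\end{theorem}

An $\A$--algebra is dual to a quotient coalgebra of $\Uh_n$ or $\D_n$, compatibly with the Nishida action, exactly when it embeds in $\Uh_n^*$ or $\D_n^*$ respectively.

\begin{theorem}[proved in Section \ref{sec-c}]\label{sharp}
Let $n\geq1$ and let $G$ be any subgroup of $GL_n$.

{\rm(a)} The $\A$--algebra $S_n^G$ embeds in $\Uh_n^*$ if and only if some conjugate $G'$ of $G$ contains $\Th_n$. The image of every embedding is $\Kev(G')^*$ for such a conjugate.

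{\rm(b)} The $\A$--algebra $H_n^G$ embeds in $\D_n^*$ if and only if either $n=1$, or $n=2$ and some conjugate of $G$ contains all invertible matrices $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$.
\end{theorem}

Finally we let the length vary. Consider a bigraded quotient bialgebra $\mathcal B$ of $\Uh$ that inherits the Nishida action. Say that $\mathcal B$ is of \emph{invariant type} if each $\mathcal B_n^*$ is isomorphic, as an $\A$--algebra, to the invariants in $S_n$ of some subgroup of $GL_n$. Fix a generator $\gamma$ of $\F^\times$.

\begin{theorem}[proved in Section \ref{sec-c}]\label{classify}
The quotient bialgebras of invariant type correspond bijectively to the pairs $(\mathfrak m,\mathfrak a)$ of homogeneous ideals in $(\Z/(p-1))[X,Y]$ such that $\mathfrak m$ is generated by a set of monomials $X^iY^j$ and $(X-Y)\mathfrak m\subseteq\mathfrak a$. The corresponding bialgebra is $\bigoplus_n\Kev(G_n)$, where $G_n\ge\Th_n$ is determined by
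\begin{align*}
s_k\in G_n&\iff X^{k-1}Y^{n-k-1}\in\mathfrak m,\\
\diag(\gamma^{r_1},\dots,\gamma^{r_n})\in G_n&\iff\textstyle\sum_k r_kX^{k-1}Y^{n-k}\in\mathfrak a .
\end{align*}
Each of these bialgebras extends to the odd operations. Namely, multiplication in $\D$ induces products
\[
\K(G_m,{\det}^{h(q+\delta)})\otimes\K(G_n,{\det}^{hq})_\delta\longrightarrow\K(G_{m+n},{\det}^{hq}),
\]
where the subscript $\delta$ denotes exterior degree.
\end{theorem}

The bialgebras $\Uh$, $\widetilde{\mathcal U}$ and $\mathcal U$ of \cite{PW} have $\mathfrak m=0$, with $\mathfrak a=0$, $(h)$ and $(1)$. The bialgebras $\widehat\K$, $\widetilde\K$ and $\K$ have $\mathfrak m=(1)$, with $\mathfrak a=(X-Y,hX)$, $(X-Y,h)$ and $(1)$. The last three are proper quotients of the bialgebra with $\mathfrak m=(1)$ and $\mathfrak a=(X-Y)$. That bialgebra is defined by the rotation relation alone, and it belongs to the groups $SL_n$.

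\section{Proof of Theorem \ref{equivariant}}\label{sec-a}

We recall some standard facts \cite{Di,Wi}. The polynomial
\[
F_m(X)=\prod_{v\in\langle t_1,\dots,t_m\rangle}(X-v)=\sum_{s=0}^m(-1)^{m-s}Q_{m,s}X^{p^s}
\]
is additive, and its coefficients generate $S_m^{GL_m}$. We have $F_0=X$ and
\[
F_m=F_{m-1}^p-F_{m-1}(t_m)^{p-1}F_{m-1}.
\]
Also $L_m=\prod_{k\le m}F_{k-1}(t_k)$, $Q_{m,0}=L_m^{p-1}$, and $gL_m=\det(g)L_m$. We use the following theorem of M\`ui \cite[Chapter I, Section 5]{M75}; see also \cite[Section 2.2]{WW}.

\begin{theorem}[M\`ui]\label{mui}
The ring $S_n^{\Th_n}$ is polynomial on the elements $F_{k-1}(t_k)$, $1\le k\le n$. Over this ring, $H_n^{\Th_n}$ is free with one generator for each subset $B\subseteq\{1,\dots,n\}$. The generator has exterior degree $|B|$, and its degree as a polynomial in the $t_k$ is $\sum_{k\le\max B,\ k\notin B}p^{k-1}$, where $\max\emptyset=0$.
\end{theorem}

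To handle the odd variables we interpolate. Over $H_m[L_m^{-1}]$ define recursively
\[
Z_0=0,\qquad z_m=\frac{x_m-Z_{m-1}(t_m)}{F_{m-1}(t_m)},\qquad Z_m(X)=Z_{m-1}(X)+z_mF_{m-1}(X).
\]
Then $Z_m(X)=\sum_{s<m}\zeta_{m,s}X^{p^s}$ satisfies $Z_m(t_k)=x_k$ for $k\le m$. By Cramer's rule $\zeta_{m,s}=M_{m,s}/L_m$, so the coefficients of $Z_m$ are $GL_m$--invariant.

\begin{lemma}\label{formulas}
We have
\[
\phi^m(t_j)=F_m(t_{m+j}),\qquad \phi^m(x_j)=L_m^h\bigl(x_{m+j}-Z_m(t_{m+j})\bigr).
\]
In particular $V_k=F_{k-1}(t_k)$ and $U_k=L_{k-1}^hV_kz_k$, and for every $I\in\Z^n$,
\begin{equation}\label{Wz}
W_I=z_1^{\epsilon_1}\cdots z_n^{\epsilon_n}\,V_1^{b_1}\cdots V_n^{b_n}.
\end{equation}
\end{lemma}

\begin{proof}
Induct on $m$, using $\phi^m(a_j)=[\phi^{m-1}(a_{j+1}),(U_m,V_m)]$. The even coordinate is given by the recursion for $F_m$. The odd coordinate is
\[
V_m^{h-1}\Bigl(V_mL_{m-1}^h\bigl(x_{m+j}-Z_{m-1}(t_{m+j})\bigr)-L_{m-1}^hV_mz_mF_{m-1}(t_{m+j})\Bigr),
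\]
which is the stated expression. The remaining formulas follow from the case $j=1$ and the definition of $b$.
\end{proof}

\begin{lemma}\label{blocks}
The map
\[
H_m[L_m^{-1}]\otimes H_r[L_r^{-1}]\longrightarrow H_{m+r}[L_{m+r}^{-1}],\qquad f'\otimes f\longmapsto f'\phi^m(f),
\]
is injective. If $g=\left(\begin{smallmatrix}g_1&*\\0&g_2\end{smallmatrix}\right)$ with $g_1\in GL_m$ and $g_2\in GL_r$, and $f$ has exterior degree $\delta$, then
\[
g\,\phi^m(f)=(\det g_1)^{h\delta}\,\phi^m(g_2f).
\]
\end{lemma}

\begin{proof}
The $m+r$ elements $t_1,\dots,t_m,F_m(t_{m+1}),\dots,F_m(t_{m+r})$ are algebraically independent, since $S_{m+r}$ is integral over the algebra they generate. The elements $x_1,\dots,x_m,\phi^m(x_1),\dots,\phi^m(x_r)$ are obtained from $x_1,\dots,x_{m+r}$ by an invertible triangular matrix over $S_{m+r}[L_{m+r}^{-1}]$. This proves injectivity.

The coefficients of $F_m$ and $Z_m$ are fixed by $g$. The expressions $F_m(t)$ and $x-Z_m(t)$ are $\F$--linear in the pair $(x,t)$, and they vanish on $a_1,\dots,a_m$. Since $gL_m^h=(\det g_1)^hL_m^h$, Lemma \ref{formulas} gives the last formula for $f=t_j$ and $f=x_j$. The general case follows by multiplicativity.
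\end{proof}

It follows that the $W_I$, $I\in\Z^n$, are linearly independent and $\Th_n$--invariant, and that
\begin{equation}\label{torus}
\tau W_I=\tau^{b(I)}W_I\qquad(\tau\in C_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{equivariant}]
The $W_I$ with $I\ge0$ form a basis of $A_n$, so $\omega$ is bijective. It preserves degree and exterior degree. It is multiplicative because $\Delta E_n=E_n\otimes E_n$.

For a pair write $\eta(x,t)=(-x,t)$. By Lemma \ref{blocks}, interchanging $a_1$ and $a_2$ changes $(U_3,V_3)=[[a_3,a_1],[a_2,a_1]]$ by $\eta^h$. Hence for any three pairs
\begin{equation}\label{three}
[[a,a''],[a',a'']]=\eta^h[[a,a'],[a'',a']].
\end{equation}
We claim that
\begin{equation}\label{total}
D(a')*E_n(a_1,\dots,a_n)=E_n([a_1,a'],\dots,[a_n,a']).
\end{equation}
This is clear for $n=0$. In general $E_n=D(a_1)E_{n-1}([a_2,a_1],\dots,[a_n,a_1])$. By \eqref{nishida} and induction, the left side of \eqref{total} is
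\[
D([a_1,a'])\;\eta^hE_{n-1}\bigl(\,[[a_k,a_1],[a',a_1]]:2\le k\le n\bigr).
\]
Applying $\eta$ to every argument of $E_{n-1}$ has the same effect as applying $\eta$ to the monomials $D_I$, since both multiply a term of exterior degree $\delta$ by $(-1)^\delta$. By \eqref{three}, the last display therefore equals
\[
D([a_1,a'])\;E_{n-1}\bigl(\,[[a_k,a'],[a_1,a']]:2\le k\le n\bigr),
\]
which is the right side of \eqref{total}.

Let $\Pi$ be the substitution $a_k\mapsto[a_k,a']$ on $H_n$, where $a'=(y,u)$. Applying $\lambda\in\D_n^*$ to \eqref{total} gives
\[
\Pi\,\omega(\lambda)=\sum_i w_i(y,u)\,\omega(D_i\lambda).
\]
Now form the right side of \eqref{convert} for $f\in H_n$, using the usual Steenrod action. It is multiplicative in $f$, by the Cartan formula and because $\beta$ is a derivation. It sends $t_k$ to $t_k^p-u^{p-1}t_k$ and $x_k$ to $u^{h-1}(ux_k-yt_k)$. So it equals $\Pi f$. Comparing coefficients shows that $\omega$ commutes with every $P^j$ and $\beta P^j$.

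The part of $A_n$ of exterior degree zero is $\F[V_1,\dots,V_n]$, which is $S_n^{\Th_n}$ by Theorem \ref{mui}. This gives the second assertion.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{may}}\label{sec-b}

For $J\subseteq\{1,\dots,n-1\}$, divide $1,\dots,n$ into consecutive \emph{blocks}, with $k$ and $k+1$ in the same block exactly when $k\in J$. Let $G_J$ be the group of block upper triangular matrices whose diagonal blocks have determinant one. It is generated by elementary transvections, and also by $\Th_n$ together with the $s_k$, $k\in J$. The next lemma is a standard consequence of the Bruhat decomposition.

\begin{lemma}\label{overgroups}
The subgroups of $GL_n$ containing $\Th_n$ are the groups $G=G_JC$ with $G_J\cap C_n\le C\le C_n$. Here $J=\{k:s_k\in G\}$ and $C=G\cap C_n$. Every character $G\to\F^\times$ is trivial on $G_J$.
\end{lemma}

\begin{proof}
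Given $G\geq\Th_n$, let $N$ be the normal closure of $\Th_n$ in $G$. Each element of $G$ has the form $uwu'$ with $u,u'\in\Th_n$ and $w$ a monomial matrix, and then $w\in G$. So $N$ is generated by groups $w\Th_nw^{-1}$, each of which is normalized by $C_n$. Thus $NC_n$ is a group containing all invertible upper triangular matrices. It is therefore a standard parabolic subgroup $G_JC_n$.

Both $N$ and $G_J$ are normal in this parabolic subgroup, have index prime to $p$, and are generated by elements of $p$--power order. Hence $N=G_J$. The normalizer of the Sylow subgroup $\Th_n$ in $GL_n$ is $\Th_nC_n$, so the Frattini argument gives $G=G_J(G\cap C_n)$. The other statements are immediate.
\end{proof}

If $k\in J$, then $G_J$ contains the diagonal matrix with $\gamma,\gamma^{-1}$ in places $k,k+1$ and ones elsewhere. So for an admissible word,
\begin{equation}\label{congruence}
b_{k+1}-b_k\text{ is a nonnegative multiple of }p-1\qquad(k\in J).
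\end{equation}

Let $\Phi_n$ be the span of all $W_I$, $I\in\Z^n$. Order words lexicographically from the right, comparing $i_n$ first. The \emph{leading word} of a nonzero element of $\Phi_n$ is the largest word occurring in it. A product $W_IW_{I'}$ is either zero or $\pm W_{I+I'}$. So the product of two leading terms, when nonzero, is the leading term of the product.

The following lemma takes the place of explicit calculation with Adem relations.

\begin{lemma}\label{leading}
If a nonzero $f\in\Phi_n$ is fixed by $s_k$, then its leading word satisfies $b_k\le b_{k+1}$.
\end{lemma}

\begin{proof}
Write $f=\sum W_{I'}\,\phi^{k-1}(f_{I',I''})\,\phi^{k+1}(W_{I''})$ with $f_{I',I''}\in\Phi_2$. By Lemma \ref{blocks}, each $f_{I',I''}$ is fixed by $s_1$. The difference $b_{k+1}-b_k$ depends only on $i_k$ and $i_{k+1}$. So we may assume $n=2$ and $k=1$.

Put $\theta_j=x_j/t_j$, and expand $f$ over $\F(t_1,t_2)$ in the basis $1,\theta_1,\theta_2,\theta_1\theta_2$. Let $\nu_j(f)$ be the least $t_j$--adic order of the four coefficients. The matrix $s_1$ interchanges $\theta_1$ and $\theta_2$, and it interchanges $t_1$ and $t_2$ up to sign. Hence $\nu_1(f)=\nu_2(f)$. Now
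\[
z_1=\theta_1,\qquad z_2=\frac{\theta_2-\theta_1}{t_2^{p-1}-t_1^{p-1}} ,
\]
and the denominator is a unit for both valuations. So $\nu_j$ may equally be computed in the basis $1,z_1,z_2,z_1z_2$.

For the $t_1$--adic valuation, $V_1=t_1$ is a uniformizer and the residue of $V_2=t_2(t_2^{p-1}-t_1^{p-1})$ is transcendental over $\F$. For the $t_2$--adic valuation the roles of $V_1$ and $V_2$ are reversed. Thus no cancellation occurs among terms of least order, and by \eqref{Wz}, $\nu_j(f)$ is the least $b_j$ among the words of $f$. We conclude that
\[
\min b_1=\min b_2 .
\]

Give each of $x_1,x_2,t_1,t_2$ degree one. This grading is preserved by $s_1$, so we may take $f$ homogeneous for it. In this grading $W_I$ has degree
\[
b_1+pb_2-(p-1)\epsilon_2=b_1+\bigl(p\lfloor i_2/2\rfloor+\epsilon_2\bigr).
\]
The expression in parentheses increases strictly with $i_2$. So the leading word has the least $b_1$, and for this word $b_1=\min b_2\le b_2$.
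\end{proof}

\begin{lemma}\label{invariants}
For every admissible $I\in\Z^n$ there is a homogeneous $\mu_I\in\Phi_n$ with leading term $W_I$ such that $g\mu_I=\chi(g)\mu_I$ for all $g\in G$. It can be chosen so that $\mu_I\in A_n$ if $I\ge0$, and so that all words of $\mu_I$ are regular if $I$ is regular.
\end{lemma}

\begin{proof}
Suppose first that there is a single block, of length $r$. Using \eqref{congruence}, put
\begin{equation}\label{mu}
\mu_I=\zeta_{r,0}^{\epsilon_1}\cdots\zeta_{r,r-1}^{\epsilon_r}\;L_r^{b_1}\prod_{s=1}^{r-1}Q_{r,s}^{(b_{s+1}-b_s)/(p-1)} .
\end{equation}
This is $SL_r$--invariant and is an eigenvector for $C_r$. The recursions for $F_r$ and $Z_r$ give
\begin{equation}\label{expand}
Q_{r,s}=Q_{r-1,s}V_r^{p-1}+Q_{r-1,s-1}^p,\qquad
\zeta_{r,s}=\sum_{k=s+1}^r(-1)^{k-1-s}Q_{k-1,s}\,z_k ,
\end{equation}
where $Q_{s,s}=1$ and $Q_{s,-1}=0$. So $Q_{r,s}$ lies in $\F[V_1,\dots,V_r]$ and has leading term $(V_{s+1}\cdots V_r)^{p-1}$. Every word of $Q_{k-1,s}z_k$ has the letter $-1$ in place $k$ and zeros after it. So $\zeta_{r,s}$ has leading term $z_{s+1}$. By \eqref{Wz}, the leading term of $\mu_I$ is $W_I$.

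For $k\le r$, both $L_r^hz_k$ and $L_rQ_{k-1,0}z_k=L_rL_{k-1}^{2h}z_k$ are products of $U_k$ with a monomial in the $V$'s. By \eqref{expand}, it follows that
\[
M_{r,0}=L_r\zeta_{r,0}\qquad\text{and}\qquad M_{r,s}L_r^{h-1}=L_r^h\zeta_{r,s}
\]
lie in $A_r$. We may rewrite \eqref{mu} as
\begin{equation}\label{mu2}
\mu_I=M_{r,0}^{\epsilon_1}\prod_{s=1}^{r-1}\bigl(M_{r,s}L_r^{h-1}\bigr)^{\epsilon_{s+1}}\cdot L_r^{\lfloor i_1/2\rfloor}\prod_{s=1}^{r-1}Q_{r,s}^{(b_{s+1}-b_s)/(p-1)} .
\end{equation}
This lies in $A_r$ when $i_1\ge0$.

In general, cut $I$ into its blocks $I_1,\dots,I_l$, and let $m_j$ be the number of letters preceding $I_j$. Put
\[
\mu_I=\phi^{m_1}(\mu_{I_1})\cdots\phi^{m_l}(\mu_{I_l}).
\]
Its leading term is $W_I$, and it lies in $A_n$ if $I\ge0$. By Lemma \ref{blocks}, it is $G_J$--invariant and is an eigenvector for $C_n$. The eigenvalue is that of its leading term, given by \eqref{torus}. Lemma \ref{overgroups} now shows that $G$ acts on it through $\chi$.

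Finally let $I$ be regular, and let $(\epsilon',b')$ describe a word of $\mu_I$. Lemma \ref{formulas} gives $\phi^m(z_k)=L_m^hz_{m+k}$. Together with \eqref{mu} and \eqref{expand}, this shows two things. First, $\epsilon'$ and $\epsilon$ have the same number of ones in each block. Second, $b'_k\ge b_{k_0}(I)\geq0$, where $k_0$ is the first place of the block containing $k$. If $\epsilon'_j=1$ for some $j\ge k$, then $\epsilon_{j'}=1$ for some $j'\ge k_0$, and so $b'_k\ge b_{k_0}(I)\ge1$. Hence the word is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The rotation relations are the coefficients of $E_2-s_1E_2$. Let $R\subseteq\D_2$ be their span. By Lemma \ref{blocks},
\[
E_n-s_kE_n=E_{k-1}\;\phi^{k-1}(E_2-s_1E_2)\;\phi^{k+1}(E_{n-k-1}).
\]
By the injectivity in the same lemma, the coefficients of this series span exactly $\D_{k-1}R\,\D_{n-k-1}$. So $\lambda\in\D_n^*$ annihilates the rotation relations in places $k,k+1$ if and only if $s_k$ fixes $\omega(\lambda)$. By \eqref{torus}, $\lambda$ annihilates the relations (2) of Definition \ref{defK} if and only if $G\cap C_n$ acts on $\omega(\lambda)$ through $\chi$. Every element of $A_n$ is $\Th_n$--invariant, so Lemma \ref{overgroups} gives
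\[
\omega\bigl(\K(G,\chi)^*\bigr)=A_n^{G,\chi}.
\]
The actions of $\A$ and $GL_n$ on $H_n$ commute, so Theorem \ref{equivariant} yields (a). For trivial $\chi$ the right side is an $\A$--subalgebra, and its part of exterior degree zero is $S_n^{\Th_n}\cap S_n^G=S_n^G$. This proves (b).

By \eqref{torus} and Lemma \ref{leading}, the leading word $I$ of a nonzero homogeneous element of $A_n^{G,\chi}$ is admissible. Subtracting a multiple of $\mu_I$ lowers the leading word. There are finitely many words $I\ge0$ in each degree, so the $\mu_I$ with $I\ge0$ admissible span $A_n^{G,\chi}$. They pair with the admissible $D_I$ by a triangular matrix with diagonal entries $\pm1$. Hence both families are bases, which proves (c).

For $G=SL_n$, every monomial in the generators listed in (d) has the form \eqref{mu2} for a unique admissible $I$. Moreover $I\ge0$, since $I$ is the leading word of an element of $A_n$. These monomials are therefore exactly the basis just found, which proves (d).
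\end{proof}

\begin{proof}[Proof of Theorem \ref{may}]
We first remove the constants $c_q$. Put $\delta_k=\epsilon_{k+1}+\dots+\epsilon_n$ and
\[
\kappa(I)=\prod_{k=1}^{n-1}\ \prod_{j=0}^{\delta_k-1}c_{q+j}.
\]
This equals $1$ when all letters are even. Consider one coefficient of \eqref{mayrel}, imposed in places $k,k+1$. The words occurring in it agree outside these places and have the same value of $\epsilon_k+\epsilon_{k+1}$. So among the $\delta_j$ only $\delta_k$ varies, and on these words $\kappa(I)$ is a constant times $c_{q+\delta_{k+1}}^{\epsilon_{k+1}}$. This is precisely the factor contributed by the constant in \eqref{mayrel}. Thus $D_I\mapsto\kappa(I)D_I$ carries the relations with every $c_j$ replaced by $1$ to nonzero multiples of May's relations. We may assume that all $c_j=1$.

Let $E^{(\delta)}$ be the part of $E_{n-k-1}$ of exterior degree $\delta$. Since $\det\sigma_k=-1$, Lemma \ref{blocks} gives
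\[
E_n-(-1)^{hq}\sigma_kE_n=\sum_\delta E_{k-1}\;\phi^{k-1}\bigl(E_2-(-1)^{h(q+\delta)}\sigma_1E_2\bigr)\;\phi^{k+1}(E^{(\delta)}).
\]
As in the preceding proof, the coefficients of this series span May's relations in places $k,k+1$. So $\omega$ identifies $(\mathcal M_n^q)^*$ with the set of $f\in A_n$ such that $\sigma_kf=(-1)^{hq}f$ for all $k$. For $n\ge2$, the $\sigma_k$ and $\Th_n$ generate $\SLt_n$. Theorem \ref{main}(a) now gives the first assertion.

The diagonal subgroup of $\SLt_n$ is generated by that of $SL_n$ and by $\diag(1,\dots,1,-1)$. Admissibility therefore amounts to \eqref{congruence} for every $k$, together with $b_n\equiv hq\pmod2$. These are conditions (1) and (2), and Theorem \ref{main}(c) applies.
\end{proof}

\section{Proofs of Theorem \ref{regular}, Theorem \ref{sharp} and Theorem \ref{classify}}\label{sec-c}

\begin{proof}[Proof of Theorem \ref{regular}]
By \eqref{Wz}, the regular $W_I$ span the free $\F[V_1,\dots,V_n]$--module on the elements
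\[
L_m\prod_{k\in B}z_k,\qquad B\subseteq\{1,\dots,n\},\quad m=\max B .
\]
We check that these lie in $H_n$. For $j\le m$ we have $x_j=\sum_{k\le m}F_{k-1}(t_j)z_k$. The matrix of this system has entries in $S_m$ and determinant $L_m$. The coefficients of $\prod_{k\in B}z_k$ on the monomials in the $x_j$ are minors of the inverse matrix. By Jacobi's formula each is, up to sign, a minor of the original matrix divided by $L_m$. So multiplying by $L_m$ clears all denominators.

The span of the regular $W_I$ is thus a submodule of $H_n^{\Th_n}$. Since $z_k$ has degree $-p^{k-1}$ in the $t$'s, the generators above have the same bidegrees as those of Theorem \ref{mui}. By counting dimensions, the submodule is all of $H_n^{\Th_n}$.

Lemma \ref{invariants} now gives $\mu_I\in H_n^{G,\chi}$ for every regular admissible $I$. The triangular argument for Theorem \ref{main}(c) applies with regular words in place of nonnegative ones, and it gives the stated basis of the dual. The $D_I$ with a negative letter vanish on $A_n$. The remaining admissible ones restrict to a basis of $\K(G,\chi)$. This identifies the kernel.
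\end{proof}

The first part of the next proof uses the derivations of Adams and Wilkerson \cite{AW}. For the use of Milnor's odd primitives in the second part, compare \cite{KM}.

\begin{proof}[Proof of Theorem \ref{sharp}]
We identify $\D_n^*$ with $A_n$ by $\omega$.

(a) Sufficiency follows from Theorem \ref{main}(b). Conversely, let $\iota\colon S_n^G\to S_n^{\Th_n}$ be an embedding. Let $\partial_s$ be the derivation of $S_n$ with $\partial_st_k=t_k^{p^s}$. For $s\ge1$ it is the action of a Milnor primitive in the algebra of reduced powers, and $\partial_0$ multiplies a form by its polynomial degree. So $\iota$ commutes with every $\partial_s$. Since $F_n(t_k)=0$, on $S_n$ we have
\[
\sum_{s=0}^n(-1)^sQ_{n,s}\,\partial_s=0 .
\]
Evaluate this identity on $Q_{n,j}$ and apply $\iota$. Subtracting the same identity evaluated on $\iota Q_{n,j}$ gives
\[
\sum_{s=0}^{n-1}(-1)^s\bigl(\iota Q_{n,s}-Q_{n,s}\bigr)\,\iota(\partial_sQ_{n,j})=0\qquad(0\le j<n).
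\]
The determinant of $(\partial_sQ_{n,j})_{s,j<n}$ is $L_n$ times the Jacobian of the Dickson invariants. It is nonzero because the fraction field of $S_n$ is separable over that of $S_n^{GL_n}$. As $\iota$ is injective, we conclude that $\iota Q_{n,s}=Q_{n,s}$ for all $s$.

That field extension is Galois with group $GL_n$, so $\iota$ is the restriction of some $g\in GL_n$. Its image is $S_n^{G'}$, where $G'=gGg^{-1}$. The image is fixed by $\Th_n$, so $\Th_n\le G'$ by the Galois correspondence.

(b) For $n=1$ we have $A_1=H_1$. Let $n=2$, and suppose that $G$ contains the stated matrices. A regular word with $\epsilon_2=0$ is nonnegative. If a regular admissible word has $\epsilon_2=1$, then $i_2>0$ and $b_1$ is a positive multiple of $2h$. Hence $\lceil i_1/2\rceil=b_1-h\ge1$. So every regular admissible word is nonnegative, and $H_2^G=A_2^G$ by Theorem \ref{regular}.

Conversely, let $\iota\colon H_n^G\to A_n$ be an embedding, and let $\pi\colon H_n\to S_n$ set the $x_k$ equal to zero. The map $\pi$ commutes with the reduced powers and has nilpotent kernel. So $\pi\iota$ embeds $S_n^G$ in $S_n^{\Th_n}$. By the proof of (a), after conjugating $G$ we may assume that $\Th_n\le G$ and that $\pi\iota$ is the identity on $S_n^G$.

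We claim that every $f\in H_n^G$ of exterior degree $n$ lies in $A_n$. Let $\beta_s\in\A$ be the odd Milnor primitive, the derivation with $\beta_sx_k=t_k^{p^s}$ and $\beta_st_k=0$. Put $\Omega=\beta_0\cdots\beta_{n-1}$. This operation kills all elements of exterior degree less than $n$. It sends $x_1\cdots x_nv$ to $\pm L_nv$ for $v\in S_n$, so it is injective in exterior degree $n$. Since $\Omega f\in S_n^G$, we have
\[
\Omega\,\iota f=\pi\,\Omega\,\iota f=\pi\iota\,\Omega f=\Omega f .
\]
Hence the component of $\iota f$ of exterior degree $n$ is $f$. As $A_n$ is graded by exterior degree, the claim follows.

Apply the claim to $\mu_I$, where $I$ is admissible, all its letters are odd, and all $b_k\ge1$. Such a word is regular. We obtain $i_1\geq0$, which means
\begin{equation}\label{obstruction}
b_1>h(n-1).
\end{equation}
The weight $b=(2h,\dots,2h)$ is admissible for every $G$, so $n\le2$. Suppose that $n=2$ and $\diag(\gamma,1)\notin G$. Then some character $\tau\mapsto\tau^b$ of $C_2$ is trivial on $G\cap C_2$ and has $b_1\not\equiv0\pmod{2h}$. Replacing it by its inverse if necessary, we may choose the exponents so that $1\le b_1\le h$ and $b_2\ge b_1$. This weight is admissible and contradicts \eqref{obstruction}. So $G$ contains $\diag(\gamma,1)$ and $\Th_2$, which generate the stated group.
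\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
By Theorem \ref{sharp}(a), a quotient of invariant type has the form $\bigoplus_n\Kev(G_n)$ with $G_n\ge\Th_n$. The groups are unique by the Galois correspondence. By Theorem \ref{main}(b), every sum of this form is a quotient coalgebra that inherits the Nishida action. It remains to decide when the multiplication descends.

The multiplication $\Uh_m\otimes\Uh_n\to\Uh_{m+n}$ is dual to the decomposition
\[
S_{m+n}^{\Th_{m+n}}=S_m^{\Th_m}\otimes\phi^m\bigl(S_n^{\Th_n}\bigr).
\]
So it descends exactly when $S_{m+n}^{G_{m+n}}\subseteq S_m^{G_m}\otimes\phi^m(S_n^{G_n})$ for all $m$ and $n$. By Lemma \ref{blocks}, the right side is the ring of invariants of the block upper triangular matrices with diagonal blocks in $G_m$ and $G_n$. By the Galois correspondence, the condition is equivalent to
\begin{equation}\label{padding}
g\in G_n\ \Longrightarrow\ \diag(1,g),\ \diag(g,1)\in G_{n+1}\qquad\text{for all }n.
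\end{equation}

The formulas in the theorem encode a sequence $(G_n)$ by two graded additive subgroups $\mathfrak m$ and $\mathfrak a$ of $(\Z/(p-1))[X,Y]$, with $\mathfrak m$ spanned by monomials. By Lemma \ref{overgroups}, the only constraint on them is $G_J\cap C_n\le C$. The group $G_J\cap C_n$ is generated by the matrices with $\gamma,\gamma^{-1}$ in places $k,k+1$, for $k\in J$. Such a matrix is encoded by $(Y-X)X^{k-1}Y^{n-k-1}$. So the constraint is $(X-Y)\mathfrak m\subseteq\mathfrak a$. The two operations in \eqref{padding} correspond to multiplication by $X$ and by $Y$. Thus \eqref{padding} holds exactly when $\mathfrak m$ and $\mathfrak a$ are ideals.

For the last assertion, suppose that $G_{m+n}$ acts on $f\in A_{m+n}$ through $\det^{hq}$. Regard $f$ as an element of $A_m\otimes\phi^m(A_n)$, and take its component whose second factor has exterior degree $\delta$. By \eqref{padding}, we may apply Lemma \ref{blocks} to $\diag(g_1,1)$ and $\diag(1,g_2)$ for $g_1\in G_m$ and $g_2\in G_n$. Since $\det^{2h}=1$, this component lies in
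\[
A_m^{G_m,\,\det^{h(q+\delta)}}\otimes\phi^m\bigl(A_n^{G_n,\,\det^{hq}}\bigr).
\]
Dualizing by Theorem \ref{main}(a) gives the stated products.
\end{proof}

\end{document}
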